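\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\title{\bfseries Point Sets without Large Stars of Empty Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree $\deg_2(X)$ of an $n$-element set $X\subset\R^2$ in general position is the largest number of empty triangles of $X$ with a common edge. B\'ar\'any conjectured that it tends to infinity with $n$. Uniform random sets have expected degree of order $n$. The smallest degree known so far, of order $\sqrt n$, belongs to the perturbed lattices studied by B\'ar\'any and Valtr.

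We construct, for every $n$, a set with $\deg_2(X)=n^{o(1)}$. Thus no polynomial lower bound is possible in B\'ar\'any's conjecture.
\end{abstract}

\section{Introduction and main results}

Consider a finite set $X\subset\R^2$ in general position, that is, without three collinear points. We write $[a,b,c]$ for the convex hull of three points and $[a,b,c]^o$ for its interior. A triangle with vertices in $X$ is \emph{empty} if its interior misses $X$. The empty triangles on an edge $\{a,b\}$ form the \emph{star} of this edge, and their number is
\[
\deg_2(a,b;X)=\big|\{c\in X\setminus\{a,b\}:\ [a,b,c]^o\cap X=\emptyset\}\big| .
\]
The \emph{degree} $\deg_2(X)$ is the maximum of $\deg_2(a,b;X)$ over all pairs. We are interested in the size of the star that every set is forced to contain,
\[
\Delta(n)=\min\{\deg_2(X):\ X\subset\R^2 \text{ in general position},\ |X|=n\}.
\]

The conjecture that $\Delta(n)\to\infty$ is due to B\'ar\'any. It first appeared in a paper of Erd\H{o}s \cite{Er92}, see also \cite{BK01,BMP05}. B\'ar\'any and K\'arolyi \cite{BK01} obtained $\Delta(n)\ge10$ for large $n$. Averaging over all edges cannot give more than a constant, since there are sets with only $O(n^2)$ empty triangles \cite{BF87}.

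For random sets the largest star is far bigger than the average one. If $X$ consists of $n$ independent uniform points in a convex body, then the expected degree is at least $cn/\ln n$ by a theorem of B\'ar\'any, Marckert and Reitzner \cite{BMR13}. Temesvari \cite{Te18} carried this over to empty simplices in $\R^d$, and Reitzner and Temesvari \cite{RT} showed that the true order is $n$ in every dimension.

The best upper bound for $\Delta(n)$ has come from the squared Horton set. This is a perturbation of the $\sqrt n\times\sqrt n$ grid which Valtr \cite{Va92} derived from Horton's construction \cite{Ho83} and whose empty polygons were counted by B\'ar\'any and Valtr \cite{BV04}; see \cite{FHPV} for a more recent study. As noted in \cite{BMR13}, it gives
\[
\Delta(n)\le 4\sqrt n\,(1+o(1)).
\]
To our knowledge no construction of smaller order has appeared. The exponent $1/2$ is inherent in perturbing a grid, because a short edge forms empty triangles with the points of a neighbouring row. It is natural to ask whether every set contains a star of size $n^{c}$ for some absolute $c>0$. Our main result says that this is not so.

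\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that for every sufficiently large $n$ there is a set $X\subset\R^2$ of $n$ points in general position with
\[
\deg_2(X)\le n^{C\sqrt{\ln\ln\ln n/\ln\ln n}} .
\]
In particular, $\Delta(n)=n^{o(1)}$.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} limits the rate of growth in B\'ar\'any's conjecture. It neither proves nor refutes the conjecture itself, and we do not claim that the exponent is optimal.
\end{remark}

\begin{remark}
Any three vertices of an empty convex polygon span an empty triangle. Hence, for every fixed $k$, each pair of points of these sets belongs to at most $n^{o(1)}$ empty convex $k$-gons.
\end{remark}

Theorem \ref{th:main} follows from a construction with two parameters.

\begin{theorem}\label{th:param}
There is an absolute constant $C_0$ with the following property. For every sufficiently large integer $L$ there is an integer $N$ with $L<N\le L^{5L^2}$ such that, for every integer $q\ge N^2$, some finite set $X\subset\R^2$ in general position satisfies
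\[
|X|\ge (q!)^{LN}\qquad\text{and}\qquad \deg_2(X)\le (q!)^{C_0N}.
\]
\end{theorem}

The abscissae of our points form a Cantor-like set with many widely separated scales. The ordinates are integer combinations of $N$ monomials in small variables, and we call the coefficients digits. The main step is to make \emph{every} triangle nonempty in which two vertices are horizontally much closer to each other than to the third. In an empty triangle all three horizontal distances are then within a bounded number of scales of each other. We show that in such a triangle two vertices determine all but a fraction $O(1/L)$ of the digits of the third, up to a small number of choices.

Two devices make this work. The first is algebraic. Moving a short distance along a line spanned by the set changes each digit by a controlled integer, and for each digit there is a variable such that steps divisible by that variable do not change this digit at all. So we can keep nearby points apart as seen from all distant points simultaneously. The second is a system of layers, each sparser but slightly wider than the preceding one, in which every layer supplies points inside the triangles of the preceding layer.

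The idea of placing points according to residues underlies Horton's set \cite{Ho83}. Our use of several prime moduli is that of the Halton sequence \cite{Ha60}, and low-discrepancy sets were applied to empty polytopes by Bukh, Chao and Holzman \cite{BCH22}. Our monomials come from the lattice points of a high-dimensional simplex, the standard example of a set with few sums and many differences, see Hennecart, Robert and Yudin \cite{HRY99}. No result from these papers is needed in the proof.

Our argument is planar. For $X\subset\R^d$ let $\deg_d(X)$ be the largest number of empty simplices with a common facet, as in \cite{RT}. We expect the same behaviour there.

\begin{conjecture}
For every $d\ge3$ there are $n$-element sets $X\subset\R^d$ in general position with $\deg_d(X)=n^{o(1)}$ as $n\to\infty$.
\end{conjecture}

\section{Proof of Theorem \ref{th:main}}

We deduce the result from Theorem \ref{th:param}. Given a large $n$, let $L$ be the largest integer with $L^{5L^2}\le(\ln n)^{1/10}$. Then
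\[
L\ge c\sqrt{\ln\ln n/\ln\ln\ln n}
\]
with an absolute constant $c>0$. Take $N$ from Theorem \ref{th:param}, and let $q$ be the least positive integer with $(q!)^{LN}\ge n$. Since $q^2\ge\ln (q!)\ge (\ln n)/(LN)\ge N^8$, we have $q\ge N^2$. Since $q!\le((q-1)!)^2$, minimality gives $(q!)^{LN}\le n^2$.

Theorem \ref{th:param} now provides a set with at least $n$ points and degree at most $n^{2C_0/L}$. Cut off exactly $n$ of its points by a halfplane. A triangle which is empty in this subset is empty in the whole set, so the degree does not increase. \qed

\section{Proof of Theorem \ref{th:param}}

\subsection{Preliminaries}

Throughout, $L$ is sufficiently large. We need two combinatorial lemmas, which are proved in the appendix. The first one provides the monomials. Put $V=4L^2$ and $S=LV$.

\begin{lemma}\label{le:monomials}
There is a set $\Pi$ of $N$ monomials in $z_1,\dots,z_V$, with $L<N\le L^{5L^2}$ and with all degrees in $[S,S+L]$, such that
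\begin{itemize}
\item[(i)] every monomial of degree at most $S+L$ which is divisible by a member of $\Pi$ belongs to $\Pi$;
\item[(ii)] for every $m\in\Pi$ there is a variable which does not divide $m$;
\item[(iii)] at most $6N/L$ members of $\Pi$ have the same degree.
\end{itemize}
\end{lemma}

Choose $\gamma_1,\dots,\gamma_V\in[1,1+\frac1{2(S+L)}]$ linearly independent over the rationals. We evaluate all expressions at $z_i=t^{\gamma_i}$ with a small $t>0$. Distinct monomials become distinct powers of $t$. A monomial of degree $k$ lies between $t^{2k}$ and $t^k$, and between $t^{k+1/2}$ and $t^k$ if $k\le S+L$. In this section the symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to0$ with all other parameters fixed. Statements about signs and about the positions of points are meant for all sufficiently small $t$.

Number the members of $\Pi$ as $m_1,\dots,m_N$ so that $m_{r+1}=o(m_r)$. Their degrees are then nondecreasing. For each $r$ fix a variable $\zeta_r$ which does not divide $m_r$.

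Let $\cM$ be the set of power series in $z_1,\dots,z_V$, convergent near the origin, in which all monomials of degree at most $S+L$ belong to $\Pi$. By (i), $\cM$ is closed under multiplication by convergent power series. For $f\in\cM$ let $f_r$ be the coefficient of $m_r$. The terms of degree greater than $S+L$ contribute $O(t^{S+L+1})=o(m_N)$, and therefore
\begin{equation}\label{eq:leading}
f_1=\dots=f_{r-1}=0\quad\Longleftrightarrow\quad f=O(m_r)\quad\Longleftrightarrow\quad f=(f_r+o(1))\,m_r .
\end{equation}

Now fix $q\ge N^2$ and put
\[
Q=q!,\qquad E=q^2,\qquad G=q^3,\qquad B=q^5,\qquad U_r=Q^{4(L+\deg m_r-S)},\qquad W_r=QU_r .
\]
Thus $Q^{4L}\le U_r\le Q^{8L}$. From $Q\ge q^{q/2}$ we get $G^{2N}\le Q$.

The second lemma encodes the integers by words. By Chebyshev's estimates we can fix distinct primes $\pi_1,\dots,\pi_E\in[B,2B)$. Put $P_j=\pi_1\cdots\pi_j$. For $0\le e\le E$, a word $k_1\dots k_\ell$ of integers, $\ell\le E$, is called \emph{$e$-admissible} if
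\[
E-e\le k_j\le \pi_j-1-(E-e)\qquad\text{for } j=1,\dots,\ell .
\]
Passing from $e$ to $e+1$ allows, in each place, one new smallest and one new largest letter.

\begin{lemma}\label{le:words}
Let $1\le Z\le 2^E$, and for $0\le e\le E$ let $\ell_e$ be the least $j\ge1$ with $2^eP_j\ge Z$. One can assign to every integer a \emph{layer} $e\in\{0,\dots,E\}$ and an $e$-admissible word of length $\ell_e$ so that the following hold.
\begin{itemize}
\item[(i)] If two distinct integers have layers at least $e$ and their words begin with the same $j\ge1$ letters, then they differ by at least $2^eP_j/B$.
\item[(ii)] If $u$ is an $e$-admissible word of length $j$, $1\le j\le\ell_e$, then among any $2^{e+1}P_jB$ consecutive integers there is one of layer $e$ whose word begins with $u$.
\end{itemize}
\end{lemma}

Note that $\ell_e\le E$ and $\ell_e-1\le\ell_{e+1}\le\ell_e$.

\subsection{The construction}

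At first a point is a formal object. It consists of a vector $(y_1,\dots,y_N)\in\Z^N$ of \emph{digits} and an \emph{address}, which is a finite string of \emph{letters} from $\{0,\dots,q^6-1\}$.

A \emph{tail set of rank $r$}, $0\le r<N$, is a nonempty set $\Sigma$ of integer vectors $(y_{r+1},\dots,y_N)$ with $|y_i|\le QW_i$, any two of which differ by at least $2U_{r+1}$ in the coordinate $y_{r+1}$. The only tail set of rank $N$ consists of the empty vector.

Given a tail set $\Sigma$ of rank $r$ and an integer $h\ge1$, we define recursively two sets of points of \emph{rank} $r$, the \emph{tree} $\cT_r(\Sigma,h)$ and the \emph{cluster} $\cC_r(\Sigma,h)$. The tails $(y_{r+1},\dots,y_N)$ of their points will lie in $\Sigma$, and the digits with $1\le i\le r$ will satisfy
\begin{equation}\label{eq:range}
|y_i|\le(h+G^{2r-1}-1)W_i\ \text{ in }\cT_r(\Sigma,h),\qquad
|y_i|\le(h+G^{2r}-1)W_i\ \text{ in }\cC_r(\Sigma,h).
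\end{equation}
For $r\ge1$ the sets are defined only when the respective factor in front of $W_i$ is at most $Q$. This condition is inherited in the recursion. For $r=0$ both sets consist of the vectors in $\Sigma$, each with the empty address. Let now $r\ge1$.

\medskip\noindent\textbf{The tree $\cT_r(\Sigma,h)$.}
Put $M=|\Sigma|$ and number the elements of $\Sigma$ by $0,\dots,M-1$ in increasing order of $y_{r+1}$. The \emph{index} of $(y_r,\sigma)\in\Z\times\Sigma$ is $My_r$ plus the number of $\sigma$. This is a bijection from $\Z\times\Sigma$ to $\Z$. Apply Lemma \ref{le:words} with
\[
Z=2U_rMB .
\]
This is allowed, since $M\le3Q^{8L+2}$ and $q\ge L^2$ give $Z\le Q^{17L}\le2^E$. Put $h_e=h+eG^{2r-2}$. For a layer $e$ and a word $w$ let
\[
\Sigma_{e,w}=\{(y_r,\sigma)\in\Z\times\Sigma:\ |y_r|\le h_eW_r,\text{ and the index has layer $e$ and word $w$}\}.
\]
By Lemma \ref{le:words}(i), the indices of two elements of $\Sigma_{e,w}$ differ by at least $Z/B=2U_rM$. So their coordinates $y_r$ differ by at least $2U_r$, and every nonempty $\Sigma_{e,w}$ is a tail set of rank $r-1$. The tree is the union of the corresponding clusters
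\[
\cC_{r-1}(\Sigma_{e,w},h_e).
\]
In front of the addresses in such a cluster we write the letters of $w$, called \emph{word letters}, followed by the \emph{stop letter} $2B+e$. As $E+1\le G$, the first bound in \eqref{eq:range} holds. Each point $p$ of the tree has an index $\ind(p)$, a layer and a word with respect to this tree.

\medskip\noindent\textbf{The cluster $\cC_r(\Sigma,h)$.}
It is the union of $4r+1$ trees, its \emph{members}, numbered by $k=-2r,\dots,2r$. In front of the addresses in member $k$ we write the \emph{root letter} $2r+k$. Member $0$ is $\cT_r(\Sigma,h)$. For $k\ne0$ put
\[
s=r-\lceil|k|/2\rceil,\qquad g_k=h+(r+1)G^{2r-1}+2r+k .
\]
Let $\sigma_k=(y_{s+1},\dots,y_N)$ have the entries $y_i=(-1)^kg_kW_i$ for $s<i\le r$, followed by a fixed element of $\Sigma$. Member $k$ is
\[
\cT_s\big(\{\sigma_k\},\,h+(r-s)G^{2r-1}\big).
\]
By \eqref{eq:range}, the points in a member of rank $s$, including $s=r$, satisfy
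\begin{equation}\label{eq:member}
|y_i|\le\big(h+(r-s+1)G^{2r-1}-1\big)W_i\le\big(\min_kg_k-1\big)W_i\qquad\text{for }1\le i\le s .
\end{equation}
Since $G\ge5N+2$, the second bound in \eqref{eq:range} follows. We also see that the digits $y_r$ of points in different members differ by at least $W_r$.

\medskip
Let $X$ be the cluster of rank $N$ with $h=1$. It is defined because $G^{2N}\le Q$, and all its digits satisfy $|y_i|\le QW_i$. By induction, distinct points have distinct digit vectors. Also by induction, $\cT_r(\Sigma,h)$ contains every digit vector which has its tail in $\Sigma$ and satisfies $|y_i|\le hW_i$ for $i\le r$. Hence
\begin{equation}\label{eq:size}
|X|\ge W_1\cdots W_N\ge Q^{LN}.
\end{equation}

From now on, trees and clusters are those which occur in the recursion for $X$. Each of them consists of all points whose address begins with a certain string, its \emph{prefix}. An address is a sequence of \emph{blocks}, each made of a root letter, a word and a stop letter, possibly followed by one last root letter which selects a member of rank $0$. No address is a proper initial segment of another. Different points may have the same address, but then they lie in one tail set of rank $0$, so their first digits differ by at least $2U_1$.

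We write $\delta(a,b)$ for the length of the longest common initial segment of the addresses of $a$ and $b$. For any three points the two smallest of the three values of $\delta$ are equal. If $\delta(a,c)<\delta(a,b)$, then $a$ and $c$ have different addresses.

\medskip\noindent\textbf{Coordinates.}
To the word letters and stop letters written by a tree of rank $r$ we attach the variable $\zeta_r$, and to root letters the variable $z_1$. The variable of a letter is thus determined by the preceding letters. Write each letter in the address of $p$ in base $q$ with six \emph{figures}, the most significant one first. Let $k_1,k_2,\dots$ be the resulting sequence of figures, and let $v_j$ be the variable of the letter which contains $k_j$. We place $p$ at
\[
x(p)=\sum_jk_j\,Q^j\,v_1\cdots v_j,\qquad y(p)=\sum_{r=1}^Ny_r(p)\,m_r .
\]
For small $t$ these points are distinct and the orientations of all triples do not depend on $t$. Collinear triples are allowed until the end of the proof.

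Suppose that the addresses of $a$ and $c$ first differ in the $j$-th figure. Then $x(c)-x(a)=(u+o(1))Q^jv_1\cdots v_j$, where $u\neq0$ is the difference of these figures. In particular, abscissae are ordered lexicographically by addresses. Since every variable lies between $t^2$ and $t$, we also get, for every $p\in X$ and every integer $k\ge1$,
\begin{align}
x(p)-x(a)&=O\big(t^{k}\,|x(c)-x(a)|\big)&&\text{if }\delta(a,p)\ge\delta(a,c)+k,\label{eq:close}\\
x(p)-x(a)&=O\big(t^{-12(k+1)}\,|x(c)-x(a)|\big)&&\text{if }\delta(a,p)\ge\delta(a,c)-k.\label{eq:notfar}
\end{align}

\subsection{Heights above a line}

In this subsection $a,c\in X$ have different addresses. A string is called \emph{near} if it begins with the first $\delta(a,c)+1$ letters of the address of $a$. A point $p$ is near if its address is, that is, if $\delta(a,p)>\delta(a,c)$. The signed vertical height of $p$ above the line through $a$ and $c$ is
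\[
\omega_{ac}(p)=y(p)-y(a)-\tau(p),\qquad\text{where}\quad
\tau(p)=\frac{x(p)-x(a)}{x(c)-x(a)}\,\big(y(c)-y(a)\big).
\]

\begin{lemma}\label{le:shift}
For every near point $p$ we have $\tau(p)\in\cM$, and hence $\omega_{ac}(p)\in\cM$. Moreover:
\begin{itemize}
\item[(i)] $\tau(p)_r$ is an integer and $|\tau(p)_r|\le U_r$, for $r=1,\dots,N$.
\item[(ii)] Let $\alpha$ be a near initial segment of an address, and suppose that the next letter is written by a tree of rank $r$. Then $\tau(p)_r$ is the same for all $p$ whose address begins with $\alpha$. If $a$ is among these points, the common value is $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the addresses of $a$ and $c$ first differ in the $j$-th figure, and put $\mu=Q^jv_1\cdots v_j$. With $z=(z_1,\dots,z_V)$ we have
\[
x(c)-x(a)=\mu\,\big(u+g(Qz)\big),\qquad x(p)-x(a)=\mu\,f(Qz).
\]
Here $u$ is an integer with $0<|u|<q$, and $f,g$ are integer polynomials without constant term. In each homogeneous part of $f$ or $g$ the absolute values of the coefficients sum to at most $2q$. Expand
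\[
\frac f{u+g}=\sum_{i\ge0}\frac{f\,(-g)^i}{u^{i+1}} .
\]
Only terms with $i+1\le k$ contribute to the part of degree $k$, so its coefficients lie in $u^{-k}\Z$. The sum of their absolute values is at most the coefficient of $\xi^k$ in
\[
\sum_{i\ge1}\Big(\frac{2q\xi}{1-\xi}\Big)^i=\frac{2q\xi}{1-(2q+1)\xi},
\]
which is at most $(3q)^k$. Now $u$ divides $Q$. Hence $f(Qz)/(u+g(Qz))$ is a convergent power series with integer coefficients and no constant term, and the absolute values of its coefficients of degree $k$ sum to at most $(3qQ)^k$.

It follows that $\tau(p)$ lies in $\cM$ and has integer coefficients. If $\deg m_i=\deg m_r-k$, then $|y_i(c)-y_i(a)|\le2Q^2U_i=2Q^{2-4k}U_r$. Therefore
\[
|\tau(p)_r|\le2Q^2U_r\sum_{k\ge1}\Big(\frac{3q}{Q^3}\Big)^k\le\frac{12q}{Q}\,U_r\le U_r .
\]

For (ii), let the addresses of $p$ and $p'$ begin with $\alpha$. The first figure after $\alpha$ comes later than the $j$-th figure and carries the variable $\zeta_r$. So $x(p)-x(p')$ is divisible by $\mu\zeta_r$, and $\tau(p)-\tau(p')$ is divisible by $\zeta_r$. Its coefficient at $m_r$ vanishes because $\zeta_r$ does not divide $m_r$. Finally, $\tau(a)=0$.
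\end{proof}

The next lemma finds points close to the line. The one after it shows that no near point other than $a$ is too close.

\begin{lemma}\label{le:match}
Let $\cT_s(\Sigma,h)$ be a tree with a near prefix, and suppose that $|y_i(a)|\le(h-1)W_i$ for $1\le i\le s$. Then for every $\sigma\in\Sigma$ the tree contains a point $p$ with tail $\sigma$ and with $\omega_{ac}(p)_i=0$ for $1\le i\le s$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. By Lemma \ref{le:shift}, $\tau(\cdot)_s$ has a constant integer value $\theta$ on the tree, and $|\theta|\le W_s$. Put $y_s=y_s(a)+\theta$, and let $e$ and $w$ be the layer and the word of the index of $(y_s,\sigma)$. As $|y_s|\le hW_s\le h_eW_s$, we have $(y_s,\sigma)\in\Sigma_{e,w}$. Apply the induction hypothesis to the tree $\cT_{s-1}(\Sigma_{e,w},h_e)\subset\cC_{s-1}(\Sigma_{e,w},h_e)$ and the tail $(y_s,\sigma)$.
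\end{proof}

\begin{lemma}\label{le:separate}
Let $b\ne a$ be a near point which lies in a common cluster of rank $r$ with $a$. Then there is an $i\le\min(r+1,N)$ with $y_i(a)\ne y_i(b)$ and $\omega_{ac}(b)_i\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:shift}(i), both conclusions hold for $i$ whenever $|y_i(a)-y_i(b)|>U_i$. This is the case with $i=1$ if the two addresses are equal. It is also the case if they first differ in the root letter of a cluster of rank $i\le r$.

Otherwise they first differ in a letter written by a tree $\cT_s(\Sigma,h)$ with $s\le r$, so $a$ and $b$ have different indices in this tree. If their tails in $\Sigma$ differ, then $|y_{s+1}(a)-y_{s+1}(b)|\ge2U_{s+1}$, and we take $i=s+1$. If not, then $y_s(a)\ne y_s(b)$, while $\tau(b)_s=0$ by Lemma \ref{le:shift}(ii). We take $i=s$.
\end{proof}

We now give two ways of finding a point slightly above or slightly below the segment from $a$ to $c$. The first uses the next layer of a tree, the second the next members of a cluster. We say that $p$ \emph{leaves} $a$ at the first letter in which their addresses differ.

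\begin{lemma}\label{le:layer}
Let $a$ have layer $e$ in a tree $\cT=\cT_s(\Sigma,h)$ with $s\ge1$, and let $4\le j\le\ell_e$. Suppose that $c$ leaves $a$ before the $(j-3)$-rd letter of the word of $a$ in $\cT$.
\begin{itemize}
\item[(i)] Let $p\in\cT$ share the first $j-4$ letters of its word with $a$. If $\ind(p)\ne\ind(a)$ and $\omega_{ac}(p)=O(m_s)$, then $\omega_{ac}(p)$ has the sign of $\ind(p)-\ind(a)$.
\item[(ii)] For each $\eta\in\{-1,1\}$ there is a point $p\in\cT$ which leaves $a$ at the $(j-3)$-rd letter of the word, has $x(p)$ strictly between $x(a)$ and $x(c)$, and satisfies
\[
\omega_{ac}(p)=O(m_s),\qquad \eta\,\omega_{ac}(p)>0,\qquad 0<\eta\,\big(\ind(p)-\ind(a)\big)<2^eP_j/B .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:leading} the first $s-1$ coefficients of $\omega_{ac}(p)$ vanish. By Lemma \ref{le:shift}(ii) the next one equals $y_s(p)-y_s(a)$. If it is nonzero, it has the sign of the difference of the indices. If it is zero, the tails of $p$ and $a$ are distinct elements of $\Sigma$. Then $y_{s+1}(p)-y_{s+1}(a)$ has the required sign and absolute value at least $2U_{s+1}$. By Lemma \ref{le:shift}(i), $\omega_{ac}(p)_{s+1}$ has the same sign.

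(ii) Put $R=2^{e+2}P_{j-3}B$. Since all $\pi_i\ge B$ and $1\le j-1<\ell_e$, we have
\begin{equation}\label{eq:window}
R<2^eP_{j-1}\le2^eP_j/B\qquad\text{and}\qquad 2^eP_{j-1}<Z .
\end{equation}
In particular $2^e<Z\le 2^E$, so $e<E$. Let $u$ consist of the first $j-4$ letters of the word of $a$, followed by one more letter. As this letter we take the largest one allowed for $(e+1)$-admissible words if $x(c)>x(a)$, and the smallest one otherwise. It is strictly larger, respectively smaller, than the corresponding letter of $a$. So every point $p\in\cT$ whose word begins with $u$ leaves $a$ at this letter and lies on the same side of $a$ as $c$. By \eqref{eq:close}, $x(p)$ is strictly between $x(a)$ and $x(c)$.

The word $u$ is $(e+1)$-admissible and has length $j-3\le\ell_{e+1}$. By Lemma \ref{le:words}(ii), one of the integers $\ind(a)+\eta,\dots,\ind(a)+\eta R$ has layer $e+1$ and a word $w$ beginning with $u$. Let $(y_s,\sigma)$ have this index. By \eqref{eq:window},
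\[
|y_s-y_s(a)|\le Z/M+1=2U_sB+1\le W_s .
\]
Thus $|y_s|\le(h_e+1)W_s\le h_{e+1}W_s$, and $(y_s,\sigma)\in\Sigma_{e+1,w}$.

The point $a$ lies in a cluster $\cC_{s-1}(\,\cdot\,,h_e)$, so \eqref{eq:range} gives $|y_i(a)|\le(h_{e+1}-1)W_i$ for $i<s$. Apply Lemma \ref{le:match} to $\cT_{s-1}(\Sigma_{e+1,w},h_{e+1})$ and the tail $(y_s,\sigma)$. We obtain a point $p$ with the chosen index and with $\omega_{ac}(p)=O(m_s)$. Its height has sign $\eta$ by (i).
\end{proof}

\begin{lemma}\label{le:member}
Let $a$ lie in a member of rank $s\ge1$ of a cluster $\cC_r(\Sigma,h)$, and suppose that $c$ leaves $a$ before the root letter of this cluster. For each $\eta\in\{-1,1\}$ there is a point $p$ which leaves $a$ at this root letter, has $x(p)$ strictly between $x(a)$ and $x(c)$, and satisfies
\[
\omega_{ac}(p)=O(m_s),\qquad\eta\,\omega_{ac}(p)>0 .
\]
\end{lemma}

\begin{proof}
The cluster has four members of rank $s-1$. Two of them lie to the left and two to the right of the member containing $a$, and on each side their numbers have different parities. Choose the one, with number $k$, which lies on the side of $c$ and has $(-1)^k=\eta$. By \eqref{eq:close} the abscissae of its points are strictly between $x(a)$ and $x(c)$.

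This member is $\cT_{s-1}(\{\sigma_k\},h+(r-s+1)G^{2r-1})$. By the first inequality in \eqref{eq:member}, Lemma \ref{le:match} applies and gives a point $p$ in it with $\omega_{ac}(p)=O(m_s)$. We have $y_s(p)=\eta g_kW_s$, while $|y_s(a)|\le(g_k-1)W_s$ by \eqref{eq:member}. Hence $\eta\,\omega_{ac}(p)_s\ge W_s-U_s>0$.
\end{proof}

One of these two lemmas applies within a bounded number of letters.

\begin{lemma}\label{le:fourteen}
Any $14$ consecutive letters of an address contain four consecutive word letters or two consecutive complete blocks.
\end{lemma}

\begin{proof}
Suppose that there are no four consecutive word letters. Then one of the first five letters is a root letter. It begins a block of at most five letters, which ends at the ninth letter or earlier. The next block then ends at the fourteenth letter or earlier.
\end{proof}

\subsection{Unbalanced triangles are not empty}

\begin{proposition}\label{pr:unbalanced}
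If $a,b,c\in X$ are distinct and $\delta(a,b)\ge\delta(a,c)+15$, then $[a,b,c]^o$ contains a point of $X$.
\end{proposition}

\begin{proof}
We have $\delta(b,c)=\delta(a,c)$, so the hypothesis is symmetric in $a$ and $b$. The $14$ letters which follow the letter at which $c$ leaves $a$ are common to $a$ and $b$. We apply Lemma \ref{le:fourteen} to them. By Lemma \ref{le:separate}, $\omega_{ac}(b)\ne0$. Once the names of $a$ and $b$ are fixed, $\eta$ denotes its sign.

In both cases below we choose a point $p$ which leaves $a$, and hence $b$, at one of these $14$ letters, on the side of $c$, and which has $\eta\,\omega_{ac}(p)>0$. The vertical line through $p$ then crosses both segments $[a,c]$ and $[b,c]$ in their relative interiors. So it suffices to show that
\begin{equation}\label{eq:goal}
\eta\,\omega_{bc}(p)<0 .
\end{equation}
For this we use the identity
\begin{equation}\label{eq:twolines}
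\omega_{bc}(p)=\omega_{ac}(p)-\frac{x(c)-x(p)}{x(c)-x(b)}\,\omega_{ac}(b)=\omega_{ac}(p)-(1+o(1))\,\omega_{ac}(b).
\end{equation}

\emph{Case 1: there are two consecutive complete blocks.} Let the root letter of the first block select a member of rank $s$, and take $p$ from Lemma \ref{le:member}. After the second block, $a$ and $b$ lie in a common cluster of rank at most $s-2$. By Lemma \ref{le:separate}, $\omega_{ac}(b)_i\ne0$ for some $i<s$. As $\omega_{ac}(p)=O(m_s)$, the last term in \eqref{eq:twolines} dominates, and \eqref{eq:goal} follows.

\emph{Case 2: there are four consecutive word letters.} Let them be the letters $j-3,\dots,j$ of a word in a tree of rank $s$. The words of $a$ and $b$ in this tree begin with the same $j$ letters. Name the two points so that the layer $e$ of $a$ is at most that of $b$, and take $p$ from Lemma \ref{le:layer}(ii). If $\omega_{ac}(b)_i\ne0$ for some $i<s$, we conclude as in Case 1.

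Otherwise $\omega_{ac}(b)=O(m_s)$. Then $\ind(a)\ne\ind(b)$. Indeed, if the indices were equal, the two points would lie in a common cluster of rank $s-1$ and have the same digit $y_s$, and Lemma \ref{le:separate} would give an $i<s$ with $\omega_{ac}(b)_i\ne0$. By Lemma \ref{le:layer}(i) and Lemma \ref{le:words}(i),
\[
\eta\,\big(\ind(b)-\ind(a)\big)\ge2^eP_j/B>\eta\,\big(\ind(p)-\ind(a)\big).
\]
So $\ind(p)-\ind(b)$ has sign $-\eta$. By \eqref{eq:twolines} we have $\omega_{bc}(p)=O(m_s)$. Lemma \ref{le:layer}(i), applied with $b$ in place of $a$, now gives \eqref{eq:goal}.
\end{proof}

\subsection{The number of empty triangles on an edge}

\begin{proposition}\label{pr:count}
There is an absolute constant $C_0$ such that, for all distinct $a,b\in X$, at most $Q^{C_0N}$ points $c\in X\setminus\{a,b\}$ satisfy $[a,b,c]^o\cap X=\emptyset$. Points collinear with $a$ and $b$ are included in this count.
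\end{proposition}

\begin{proof}
Call such a point $c$ \emph{free}, and put $\delta=\delta(a,b)$. By Proposition \ref{pr:unbalanced}, applied to all orderings of the three points, any two of the numbers $\delta$, $\delta(a,c)$, $\delta(b,c)$ differ by at most $14$.

Divide the free points into classes according to the first $\delta+L+200$ letters of their address, using the whole address if it is shorter. Since $\delta(a,c)\ge\delta-14$, the number of classes is at most
\[
(q^6+1)^{L+214}\le Q .
\]
Each digit takes at most $2Q^{8L+2}+1\le Q^{9L}$ values on $X$. In a class given by a shorter address the points have distinct first digits, so there are at most $Q^{9L}$ of them.

Fix one of the other classes. For its points $c$ the number $\delta(a,c)$ is constant, and so are the $14$ letters of $c$ which follow the letter at which $a$ leaves $c$. Apply Lemma \ref{le:fourteen} to these letters. Then apply Lemma \ref{le:layer}(ii) or Lemma \ref{le:member}, with the roles of $a$ and $c$ interchanged. We obtain a tree $\cT_s(\Sigma,h)$ which contains the whole class and has the following property. For every $c$ in the class there is a point $p\in X$ with $x(p)$ strictly between $x(c)$ and $x(a)$ such that
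\[
\delta(c,p)\le\delta(c,a)+14,\qquad\omega_{ca}(p)=O(m_s),
\]
and $\omega_{ca}(p)$ is nonzero with any prescribed sign. We claim that any two points $c,c'$ of the class satisfy
\begin{equation}\label{eq:claim}
y(c)-y(c')=O(t^{-528}m_s).
\end{equation}

Let $D$ be the horizontal width of $[a,b,c]$ and $H$ the length of its longest vertical section, so that its area is $HD/2$. If the triangle is not degenerate, choose $p$ on the same side of the line through $c$ and $a$ as $b$. Since $p$ is not an interior point, the vertical section at $x(p)$ has length at most $|\omega_{ca}(p)|$. On the other hand, the length of the vertical section is a concave function of the abscissa. By \eqref{eq:close}, $x(p)$ has distance at least $|x(p)-x(c)|$ from both ends of the horizontal range of the triangle. So this section has length at least $H\,|x(p)-x(c)|/D$.

Both $\delta(c,a)$ and $\delta(c,b)$ are at least $\delta(c,p)-28$. Thus $D=O(t^{-348}|x(p)-x(c)|)$ by \eqref{eq:notfar}, and
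\begin{equation}\label{eq:thin}
H=O(t^{-348}m_s).
\end{equation}
This also holds for a degenerate triangle, where $H=0$ because $x(c)\ne x(a)$.

If $a$ and $b$ have the same address, then $H=|y(a)-y(b)|$ is of exact order $m_1$. As $y(c)-y(c')=O(m_1)$, the claim follows from \eqref{eq:thin}.

If their addresses differ, then $D=O(t^{-180}|x(b)-x(a)|)$ by \eqref{eq:notfar}. The vertical distance of $c$ from the line through $a$ and $b$ is therefore
\[
\frac{HD}{|x(b)-x(a)|}=O(t^{-528}m_s),
\]
and the same bound holds for $c'$. Further, $\delta(c,c')\ge\delta(c,a)+L+186$, so $x(c)-x(c')=O(t^{L+186}D)$ by \eqref{eq:close}. Between $x(c')$ and $x(c)$ the ordinate of the line changes by
\[
\frac{x(c)-x(c')}{x(b)-x(a)}\,\big(y(b)-y(a)\big)=O(t^{L+6}\cdot t^S)=o(m_N).
\]
This proves \eqref{eq:claim}.

By \eqref{eq:claim} and \eqref{eq:leading}, all digits $y_i$ with $\deg m_i\le\deg m_s-529$ are constant on the class. The tails of the points of the class lie in $\Sigma$, so the digits $y_i$ with $i>s+1$ are determined by $y_{s+1}$. The remaining digits are $y_{s+1}$, if $s<N$, and those $y_i$ with $i\le s$ and $\deg m_i\ge\deg m_s-528$. By Lemma \ref{le:monomials}(iii) there are at most $529\cdot6N/L+1$ of them. Since $L<N$, the total number of free points is at most
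\[
Q\cdot Q^{9L(3174N/L+1)}\le Q^{30000N}. \qedhere
\]
\end{proof}

To finish the proof of Theorem \ref{th:param}, fix a sufficiently small $t$ and move the points of $X$ into general position. If the perturbation is small enough, every point in the interior of a triangle stays in its interior. So each empty triangle of the new set comes from a triple counted in Proposition \ref{pr:count}. The new set therefore has degree at most $Q^{C_0N}$, and it has at least $Q^{LN}$ points by \eqref{eq:size}. \qed

\subsection{Appendix}

\begin{proof}[Proof of Lemma \ref{le:monomials}]
Let $\Pi_0$ be the set of monomials of degree $S$ from which more than $L$ variables are missing. Let $\Pi$ consist of their products with all monomials of degree at most $L$. Properties (i) and (ii) are immediate.

There are $A_k=\binom{k+V-1}{V-1}$ monomials of degree $k$. In a uniformly random monomial of degree $S$, a given variable is missing with probability
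\[
\beta=\frac{V-1}{S+V-1}\ge\frac1{2L},
\]
and two given variables are missing with probability $\beta\,\frac{V-2}{S+V-2}\le\beta^2$. So the number of missing variables has mean $\beta V\ge2L$ and variance at most $\beta V$. By Chebyshev's inequality it is at most $L$ with probability at most $4/(\beta V)\le1/2$. Hence $|\Pi_0|\ge A_S/2$.

Multiplying $\Pi_0$ by $1,z_1,\dots,z_1^L$ shows that $N\ge(L+1)|\Pi_0|>L$. For $k\ge S$ we have $A_{k+1}/A_k=(k+V)/(k+1)\le1+1/L$. Thus, for $S\le k\le S+L$,
\[
A_k\le3A_S\le6|\Pi_0|\le6N/L ,
\]
which gives (iii). Finally, $N\le\binom{S+L+V}{V}\le(3(L+2))^{4L^2}\le L^{5L^2}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:words}]
For an integer $i$ let $e$ be the largest number in $\{0,\dots,E\}$ such that $2^e$ divides $i$. Form the word of the least nonnegative residues of $i$ modulo $\pi_1,\dots,\pi_{\ell_e}$. If this word is $e$-admissible, call $i$ \emph{regular} and assign to it the layer $e$ and this word. Two regular integers as in (i) are congruent modulo $2^eP_j$, so (i) holds for them.

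The regular integers already suffice for (ii). Consider the integers which are congruent to $2^e$ modulo $2^{e+1}$ and whose residues modulo $\pi_1,\dots,\pi_j$ are the letters of $u$. They form an arithmetic progression with difference $2^{e+1}P_j$, and the given interval contains $B$ consecutive terms of it. For $j<k\le\ell_e$ these terms are distinct modulo $\pi_k$, so at most $2E$ of them have an inadmissible $k$-th letter. As $2E^2<B$, one of the terms is regular.

We give layer $0$ to all other integers and choose their words one at a time, along an enumeration, keeping (i) valid. When it is the turn of $i$, take a uniformly random $0$-admissible word of length $\ell_0$. It begins with $j$ prescribed letters with probability at most
\[
\prod_{k\le j}\frac1{\pi_k-2E}\le\frac1{P_j\,(1-2E^2/B)}\le\frac2{P_j}.
\]
Property (i) can fail only if, for some $j\le\ell_0$, this word shares its first $j$ letters with the word already assigned to an integer $i'$ with $0<|i-i'|<P_j/B$. There are fewer than $2P_j/B$ such integers. So the probability of failure is at most $4E/B<1$, and a suitable word exists.
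\end{proof}

\end{document}
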